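\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\wsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\bep}{\bar\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Finite bosonic formulas]
{Finite bosonic formulas for $\wsl$ coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bosonic formulas for the characters of the finite-dimensional
$\wsl$ coinvariants $L^{(M,N)}_{k,l}$ and of their triply graded
analogues. All terms are completely factorized, and the triply graded
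formula is the unique shortest one of its kind.
\end{abstract}

\maketitle

\section{Introduction}
Let $L_{k,l}$ be the irreducible integrable $\wsl$ module of level
$k\ge1$ and weight $0\le l\le k$. We denote the loop generators by
$e_r,f_r,h_r$; those with $r<0$ kill the highest weight vector. For
$M,N\ge0$ consider the space of coinvariants and its character,
\[
L^{(M,N)}_{k,l}=L_{k,l}\Big/\Bigl(\sum_{r\ge M}e_rL_{k,l}
+\sum_{r\ge N}f_rL_{k,l}\Bigr),\qquad
\ch L^{(M,N)}_{k,l}=\operatorname{Tr}q^dz^{h_0}.
\]
In \cite{FKLMM2}, \cite{FKLMM3} these spaces were studied through
coinvariants of the loop Heisenberg algebra. The latter have a third
grading, and give polynomials $\chi^{(M,N)}_{i,l}(q,z_1,z_2)$,
$0\le i\le l\le k$, which we recall in Section \ref{rec sec}. A
\emph{bosonic formula} for them is an expansion
\begin{equation}\label{shape}
\chi^{(M,N)}_{i,l}=\sum_\pi \omega_\pi\,P_\pi^{k-l}Q_\pi^{l-i}R_\pi^{i},
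\end{equation}
where $P_\pi,Q_\pi,R_\pi$ are monomials in $q,z_1,z_2$, each $\omega_\pi$
is a signed monomial times a product of factors
$(1-\text{monomial})^{\pm1}$, and none of these data depends on $k,l,i$.

Jimbo, Miwa and Mukhin \cite[Theorem 6.1]{JMM} found such a formula for
$M=0$, $N=\infty$. It consists of 18 triple series. They write the
recursion in $N$ as a sum of five extremal operators $A,B,C,D,E$.
Iteration produces exponentially many terms, some of them undefined. For
$N=\infty$ they identify the surviving terms and verify the resulting
answer. The case of finite $N$ is not solved there.

Fermionic formulas are known for all $M,N$, see \cite{FKLMM3},
\cite{FJKLM}, \cite{FJLM}. The last two papers also contain alternating
sum formulas, whose terms are Kostka-type polynomials rather than
products. Bosonic formulas for the Heisenberg modules themselves, that is
for $M=N=\infty$, were obtained in \cite{FFJMM}; see \cite{FJM} for higher
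rank. The formulas of \cite{FJLMM} for admissible partitions are also
limited to infinite length. Feigin and Loktev \cite{FL} gave a finite
bosonic formula in the simpler case of a single abelian current. We know
of no earlier formula \eqref{shape} for general finite $N$.

In this paper we prove \eqref{shape} for all finite $M,N$ with $M+N\ge2$;
the other three cases are trivial. The result is Theorem \ref{main}. It is
an identity of rational functions whose terms are all values of one
explicit product. No two terms can be combined, so the formula is unique,
and its length, of order $(M+N)^4$, is the least possible. It specializes
term by term to the characters of the spaces $L^{(M,N)}_{k,l}$ (Corollary
\ref{sl2}). In the limit $N\to\infty$ it gives 12 triple series for every
$M$ (Corollary \ref{limit}); for $M=0$ their sum is the character computed
in \cite{JMM}.

Our method is to apply the extremal operators to a vector depending on
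continuous parameters, and to integrate against a skew-symmetric kernel.
Then $A+C$ and $B+E$ contribute nothing, for reasons of symmetry, while
$D$ is a change of variables. Zero denominators never occur. This gives an
integral formula for the character (Theorem \ref{integral}), which we
evaluate by residues.

The five-term decomposition is taken from \cite{JMM}. The form of the
kernel was suggested by localization formulas for bundles on a curve, see
\cite{TW}, \cite{BZ}, and the rule which selects the poles is that of
Jeffrey and Kirwan \cite{JK}. We use no results of these three papers.

\section{The recursion}\label{rec sec}
Throughout the paper
\[
t=z_1z_2,\qquad K=M+N,\qquad (Sg)(q,z_1,z_2)=g(q,z_1,qz_2).
\]
For $r\ge0$ we put $(w)_r=\prod_{s=0}^{r-1}(1-q^sw)$ and
$(w)_{-r}=1/(q^{-r}w)_r$.

The loop Heisenberg algebra has a basis $e_r,f_r,h_r$ ($r\in\Z$), with
$[e_r,f_s]=h_{r+s}$ and $h_r$ central. Let $0\le l_1,l_2\le k$ and
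$0\le l_3\le\min(l_1,l_2)$. Consider the module with a cyclic vector
killed by $e_r,f_r,h_r$ ($r\le0$) and by
$e_1^{l_1+1},f_1^{l_2+1},h_1^{l_3+1}$, subject to the relations
$(\sum e_rw^r)^{k+1}=(\sum f_rw^r)^{k+1}=0$. Give $e_r$ and $f_r$ the
weights $q^rz_1$ and $q^rz_2$. Let $X^{(M,N)}[l_1,l_2,l_3]$ be the
character of the coinvariants of this module with respect to $e_r$
($r\ge M$) and $f_r$ ($r\ge N$). Following \cite{FKLMM3}, the terms
$z_1^{m_1}z_2^{m_2}$ with $m_2-2m_1<k-l_1$ are discarded if $M=0$, and
those with $m_1-2m_2<k-l_2$ are discarded if $N=0$.

By \cite[Theorem 6.1.5]{FKLMM2} (see also \cite[Sections 1.2, 2.2]{FKLMM3}),
\begin{equation}\label{known}
X^{(M,N+1)}[l_1,l_2,l_3]=\sum_{\alpha=0}^{l_3}\sum_{\gamma=0}^{l_2-\alpha}
(qt)^\alpha(qz_2)^\gamma\,SX^{(M,N)}[l_1',l_2',l_1'+l_2'-k],
\end{equation}
where $l_1'=\min(l_1+\gamma-\alpha,k-\alpha)$ and $l_2'=k-\gamma$. So all
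these characters reduce to those with $l_3=l_1+l_2-k$. We collect the
latter in a vector $\chi^{(M,N)}$ with components
\[
\chi^{(M,N)}_{i,l}=z_2^i\,X^{(M,N)}[k-l+i,\,k-i,\,k-l],
\qquad 0\le i\le l\le k.
\]
Let $T$ be the matrix with entries
\[
T_{i,l}^{i',l'}=\begin{cases}
z_2^i\,(qt)^{l'-\max(i',\,l-i)}&\text{if } l-i\le l'\le k-i,\\
0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{unique}
The vectors $\chi^{(M,N)}$ satisfy, and are determined by, the relations
\begin{align}
\chi^{(0,0)}_{i,l}&=\delta_{l,0},\label{init}\\
z_2^{-i}\chi^{(M,N)}_{i,l}(q,z_1,z_2)
&=z_1^{i-l}\chi^{(N,M)}_{l-i,l}(q,z_2,z_1),\label{flip}\\
\chi^{(M,N+1)}&=T\,S\chi^{(M,N)}.\label{rec}
\end{align}
\end{lemma}
\begin{proof}
Relation \eqref{init} follows from the definition, and \eqref{flip} from
the automorphism $e_r\leftrightarrow f_r$, $h_r\mapsto-h_r$. Relation
\eqref{rec} is \eqref{known} with $i'=\gamma$,
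$l'=\alpha+\max(\gamma,l-i)$. For uniqueness, pass from $(0,0)$ to $(0,M)$,
then to $(M,0)$, and then to $(M,N)$.
\end{proof}

In particular $\chi^{(0,N)}$ is the vector $\chi^{(N)}$ of \cite{JMM}. As
in that paper, $[P,Q,R]$ denotes the vector with components
\[
[P,Q,R]_{i,l}=P^{k-l}Q^{l-i}R^i.
\]
For $K\le1$ we have $\chi^{(0,0)}=[1,0,0]$, $\chi^{(0,1)}=[1,0,z_2]$ and
$\chi^{(1,0)}=[1,1,0]$.

\section{Bosonic formula for a torus integral}
Let $Z\in\C^\times$ and $\rho=|Z|^{1/3}$. Denote by $\langle F\rangle$ the
average of $F(x_1,x_2,x_3)$ over the torus
\[
|x_1|=|x_2|=|x_3|=\rho,\qquad x_1x_2x_3=Z.
\]

In this section we consider non-zero rational functions $g(w)$ whose poles
in $\C^\times$ are simple and lie off the circle $|w|=\rho$. Such a pole
$\zeta$ is \emph{inner} if $|\zeta|<\rho$, and \emph{outer} otherwise. Let
$g^*(\zeta)$ be the value at $w=\zeta$ of $(1-w/\zeta)g(w)$ in the first
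case, and of $(1-\zeta/w)g(w)$ in the second. Let $\ord g$ and $\deg g$ be
the exponents of the leading terms of $g$ at $0$ and at $\infty$. Write
$g=\sum_s\hat g(s)w^s$ on the circle. By the residue theorem,
\begin{equation}\label{coef}
\begin{aligned}
\hat g(s)&=-\sum_{\zeta\ \rm inner}g^*(\zeta)\zeta^{-s}
&&\text{if } s<\ord g,\\
\hat g(s)&=-\sum_{\zeta\ \rm outer}g^*(\zeta)\zeta^{-s}
&&\text{if } s>\deg g.
\end{aligned}
\end{equation}
For three such functions we have
\begin{equation}\label{conv}
\langle g_1(x_1)g_2(x_2)g_3(x_3)\rangle
=\sum_{s\in\Z}Z^s\,\hat g_1(s)\hat g_2(s)\hat g_3(s).
\end{equation}

\begin{lemma}\label{residue}
Suppose that $\deg g_j<\ord g_{j'}$ for all $j\le j'$, and that
$\zeta_1\zeta_2\zeta_3\ne Z$ whenever each $\zeta_j$ is a pole of $g_j$ in
$\C^\times$. Then
\[
\langle g_1(x_1)g_2(x_2)g_3(x_3)\rangle=\sum_{p=1}^3\
\sum_{(\zeta_j)_{j\ne p}}
g_p\Bigl(Z\big/\prod_{j\ne p}\zeta_j\Bigr)\prod_{j\ne p}g_j^*(\zeta_j).
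\]
Here $\zeta_j$ runs over the outer poles of $g_j$ if $j<p$, and over the
inner poles if $j>p$.
\end{lemma}
\begin{proof}
Put $s_j=\max_{j'\le j}\deg g_{j'}$. Then $s_1\le s_2\le s_3$ and
$\deg g_j\le s_j<\ord g_j$. Let $\phi_j(u)=u^{s_j+1}/(1-u)$. Summing the
Laurent series of $g_j$ by \eqref{coef}, separately over $s\le s_j$ and
$s>s_j$, we get
\begin{equation}\label{partial}
g_j(w)=\sum_{\zeta\ \rm inner}g_j^*(\zeta)\phi_j(w/\zeta)
-\sum_{\zeta\ \rm outer}g_j^*(\zeta)\phi_j(w/\zeta).
\end{equation}

For $0\le p\le3$ let $\Pi_p$ be the set of triples of poles
$(\zeta_1,\zeta_2,\zeta_3)$ in which the first $p$ are outer and the rest
are inner. Put $s_0=-\infty$, $s_4=\infty$, $\phi_0=\phi_4=0$. By
\eqref{coef}, the part $s_p<s\le s_{p+1}$ of the sum \eqref{conv} equals
\[
\sum_{\Pi_p}g_1^*(\zeta_1)g_2^*(\zeta_2)g_3^*(\zeta_3)
\bigl(\phi_{p+1}(u)-\phi_p(u)\bigr),
\qquad u=\frac{Z}{\zeta_1\zeta_2\zeta_3}.
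\]
The two infinite geometric series converge, since $|u|>1$ on $\Pi_0$ and
$|u|<1$ on $\Pi_3$. Now collect the terms containing $\phi_p$. They come
from $\Pi_{p-1}$ and $\Pi_p$, and their sum over $\zeta_p$ is given by
\eqref{partial}.
\end{proof}

\section{The extremal operators under the integral sign}
We use variables $x=(x_1,x_2,x_3)$ and integers $n=(n_1,n_2,n_3)$ subject
to
\begin{equation}\label{constraint}
x_1x_2x_3=z_1z_2^2,\qquad n_1+n_2+n_3=M+2N+3.
\end{equation}
Set
\[
\bar x_j=t/x_j,\qquad \bar n_j=K+2-n_j,\qquad y_j=q^{n_j}x_j,
\]
and define
\begin{align*}
P_n(x)&=q^{\binom{K+1}2+\binom{N+1}2}\,t^{K+1}z_2^{N+1}
\prod_{j=1}^3q^{-\binom{n_j}2}x_j^{-n_j},\\
v_n(x)&=\bigl[P_n(x),\ P_n(x)/\bar x_1,\ z_2P_n(x)/x_3\bigr],\\
\Delta(y)&=\frac{(y_2-y_1)(y_3-y_1)(y_3-y_2)}{y_1y_2y_3}.
\end{align*}
With $\ep=(1,1,0)$ and $\bep=(0,1,1)$, our kernel is
\begin{equation}\label{omega}
\omega_n(x)=\frac{q^Kt\,(qt)_K\,P_n(x)\,\Delta(y)}
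{\prod_{j=1}^3(q^{\ep_j}x_j)_{n_j-\ep_j}\,
(q^{\bep_j}\bar x_j)_{\bar n_j-\bep_j}}.
\end{equation}
It factors as $\omega_n=HG_n$, where
\[
H=(1-x_1)(1-x_2)(1-\bar x_2)(1-\bar x_3),\qquad
G_n=\frac{q^Kt\,(qt)_K\,P_n(x)\,\Delta(y)}
{\prod_j(x_j)_{n_j}(\bar x_j)_{\bar n_j}}.
\]
Under simultaneous permutations of the $x_j$ and the $n_j$, the monomial
$P_n$ is symmetric and $G_n$ is skew-symmetric.

When we integrate, we take complex parameters such that
\begin{equation}\label{domain}
|q|=1,\quad q\text{ is not a root of unity},\quad
|z_1|,|z_2|>1,\quad |z_1|\ne|z_2|.
\end{equation}
This set is Zariski dense, and it is stable under $S$ and
$z_1\leftrightarrow z_2$. Take $Z=z_1z_2^2$, so that $1<\rho<|t|$, and put
\[
I_n^{(M,N)}=\langle\omega_nv_n\rangle.
\]

Expand $\Delta(y)$. The $(i,l)$ component of $\omega_nv_n$ becomes a
linear combination, with coefficients independent of $x$, of six products
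$g_1(x_1)g_2(x_2)g_3(x_3)$. Here
\begin{equation}\label{gj}
g_j(w)=\frac{w^{-(k+1)n_j+\mu_j+\sigma_j}}
{(q^{\ep_j}w)_{n_j-\ep_j}(q^{\bep_j}t/w)_{\bar n_j-\bep_j}},
\qquad \mu=(l-i,0,-i),
\end{equation}
and $\sigma$ is a permutation of $(-1,0,1)$. The inner poles of $g_j$ are
$q^{-r}$ with $\ep_j\le r<n_j$. The outer poles are $q^rt$ with
$\bep_j\le r<\bar n_j$. We have
\begin{multline*}
\ord g_{j'}-\deg g_j=(k+2)(n_j-n_{j'})-(\mu_j-\mu_{j'})
-(\sigma_j-\sigma_{j'})\\
+K+2-\ep_j-\bep_{j'}.
\end{multline*}
Note that $\mu_j-\mu_{j'}\le k$ always, while $\mu_j\le\mu_{j'}$ and
$\ep_j+\bep_{j'}\le1$ if $j>j'$. Hence
\begin{equation}\label{gap}
\ord g_{j'}-\deg g_j\ge\begin{cases}
(k+2)(n_j-n_{j'}-1)+K&\text{if } n_j>n_{j'},\\
K-1&\text{if } n_j=n_{j'},\ j\ge j'.\end{cases}
\end{equation}

\begin{lemma}\label{finite}
If $\max n_j\ge K+2$ and $\min n_j\le0$, then $I_n^{(M,N)}=0$. In
particular, only finitely many $I^{(M,N)}_n$ are non-zero.
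\end{lemma}
\begin{proof}
Let $n_a\ge K+2$ and $n_c\le0$. Then $g_a$ has no outer poles, $g_c$ has no
inner poles, and $\deg g_a<\ord g_c$ by \eqref{gap}. By \eqref{coef},
$\hat g_a(s)\hat g_c(s)=0$ for every $s$. Now use \eqref{conv}.
\end{proof}

\begin{theorem}\label{integral}
For all $M,N\ge0$ and all parameters \eqref{domain},
\[
\chi^{(M,N)}=\sum_n I_n^{(M,N)}.
\]
\end{theorem}
\begin{proof}
We check the three relations of Lemma \ref{unique} for the RHS.

\emph{The initial condition.} Let $M=N=0$. By Lemma \ref{finite}, only
$n=(1,1,1)$ contributes, and $P_n=1$. In the coordinates $u=\bar x_1$,
$w=x_3$, the $(i,l)$ component of the integrand is
\[
z_2^i\,u^{i-l}w^{-i}\,
\frac{(1-z_1w/u^2)(1-z_2u/w^2)(1-t/(uw))}{(1-u^{-1})(1-w^{-1})}.
\]
Since $|u|,|w|>1$, the fraction expands as $1$ plus terms of negative
total degree in $u,w$. So the constant term is $\delta_{l,0}$.

\emph{The symmetry.} Consider the involution
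\begin{equation}\label{iota}
\iota:\ (M,N,z_1,z_2,n_j,x_j)\longmapsto
(N,M,z_2,z_1,\bar n_{4-j},\bar x_{4-j}).
\end{equation}
It respects \eqref{constraint} and maps one torus of integration onto the
other. It preserves the denominator of \eqref{omega}. It also preserves
$\Delta(y)$, because $y_j\mapsto q^{K+2}t/y_{4-j}$. By \eqref{constraint},
the ratio $\iota(P_n)/P_n$ depends neither on $x$ nor on $n$. At
$n=(K+1,N+1,1)$, $x=(t,z_2,1)$ both monomials equal $1$. Thus $\iota$
preserves $P_n$ and $\omega_n$. Since
$z_2^{-i}(v_n)_{i,l}=P_n^k\,\bar x_1^{\,i-l}x_3^{-i}$, we obtain
\eqref{flip}.

\emph{The recursion.} In this step all unprimed symbols refer to $(M,N)$
and to the shifted parameters $(q,z_1,qz_2)$, except that $t$ and $z_2$
keep their meaning. Thus, with $\tau=qt$ and $v_n=[P,Q,R]$, we have
\[
x_1=\tau Q/P,\qquad x_2=R/Q,\qquad x_3=qz_2P/R,\qquad
\bar x_j=\tau/x_j.
\]
Let $\mathbf h_r$ be the complete symmetric polynomial of degree $r$.
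Summing separately over $i'\ge l-i$ and $i'<l-i$, we find that the $(i,l)$
component of $T[P,Q,R]$ is
\[
(z_2P)^i\Bigl(R^{l-i}\,\mathbf h_{k-l}(P,\tau Q,R)
+\frac{Q^{l-i}-R^{l-i}}{1-R/Q}\,\mathbf h_{k-l}(P,\tau Q)\Bigr).
\]
Substitute $\mathbf h_r(u)=\sum_ju_j^r\prod_{j'\ne j}(1-u_{j'}/u_j)^{-1}$.
This gives the decomposition $T[P,Q,R]=A+B+C+D+E$ of
\cite[Lemma 4.1]{JMM}, where
\begin{align*}
A+C&=\frac{[P,Q,z_2P]-x_1[\tau Q,Q,z_2P]}{(1-x_1)(1-x_2)},\\
B+E&=\frac1{1-P/R}\left(\frac{[R,R,z_2P]}{1-\bar x_2}
-\frac{(1-\bar x_1)[P,R,z_2P]}{(1-x_1)(1-x_2)}\right),\\
D&=\frac{(1-\tau)\,x_1\,[\tau Q,R,z_2P]}{(1-x_1)(1-x_2)(1-\bar x_2)}.
\end{align*}
No denominator vanishes on the torus, since $|x_j|,|\bar x_j|>1$ and
$|P/R|=|z_1/z_2|^{1/3}\ne1$. Multiplying by $H$ we get
\begin{align*}
H(A+C)&=(1-\bar x_2)(1-\bar x_3)
\bigl([P,Q,z_2P]-x_1[\tau Q,Q,z_2P]\bigr),\\
H(B+E)&=\frac{1-\bar x_3}{1-P/R}\bigl((1-x_1)(1-x_2)[R,R,z_2P]\\
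&\hspace{35mm}-(1-\bar x_1)(1-\bar x_2)[P,R,z_2P]\bigr),\\
HD&=(1-\tau)\,x_1(1-\bar x_3)\,[\tau Q,R,z_2P].
\end{align*}
The transposition $(23)$, acting on both $x$ and $n$, fixes $P$ and $Q$,
and hence $H(A+C)$. The transposition $(12)$ fixes $P$ and $R$, and hence
$H(B+E)$. Both change the sign of $G_n$. Therefore, for every finite set
$\Lambda$ of triples $n$ which is stable under permutations,
\begin{equation}\label{onlyD}
T\sum_{n\in\Lambda}SI_n^{(M,N)}=\sum_{n\in\Lambda}\langle G_nHD\rangle.
\end{equation}

Let primed symbols refer to $(M,N+1)$ and $(q,z_1,z_2)$. Make the change
of variables
\[
x'=(x_2/q,\ x_3/q,\ x_1),\qquad n'=(n_2+1,\ n_3+1,\ n_1).
\]
It is a bijection between the two index sets and, as $|q|=1$, between the
two tori. We have
\begin{gather*}
\bar x'=(\bar x_2,\bar x_3,\bar x_1/q),\qquad
\bar n'=(\bar n_2,\bar n_3,\bar n_1+1),\qquad y'=(y_2,y_3,y_1),\\
P'=\frac{q^2tz_2}{x_2x_3}\,P=x_1P,\qquad
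v'_{n'}=[\tau Q,R,z_2P].
\end{gather*}
Moreover $q^{K+1}t(qt)_{K+1}=(1-\tau)\,q^K\tau(q\tau)_K$, and
\[
\prod_j(x_j')_{n_j'}(\bar x_j')_{\bar n_j'}
=(1-x_1')(1-x_2')(1-\bar x_3')\prod_j(x_j)_{n_j}(\bar x_j)_{\bar n_j}.
\]
The three extra factors cancel against $H'$, leaving
$1-\bar x_2'=1-\bar x_3$. Thus
$\omega'_{n'}=(1-\tau)x_1(1-\bar x_3)G_n$, and
$\langle G_nHD\rangle=I^{(M,N+1)}_{n'}$. By Lemma \ref{finite}, relation
\eqref{onlyD} with $\Lambda$ large enough is \eqref{rec}.
\end{proof}

\section{Cancellation for finite $M$ and $N$}
Given $n$, let $(a,b,c)$ be the permutation of $(1,2,3)$ such that
\begin{equation}\label{order}
3n_a+a>3n_b+b>3n_c+c.
\end{equation}
A \emph{vertex} is a pair $(n,x)$ satisfying \eqref{constraint}, where $x$
has one of the following three forms with integers $r_j$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc}
\text{type}&(x_a,\ x_b,\ x_c)&\multicolumn{2}{c}{\text{range}}\\ \hline
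\rm I&(q^{r_b+r_c}z_1z_2^2,\ q^{-r_b},\ q^{-r_c})
&\ep_b\le r_b<n_b,&\ep_c\le r_c<n_c\\
\rm II&(q^{r_a}t,\ q^{r_c-r_a}z_2,\ q^{-r_c})
&\bep_a\le r_a<\bar n_a,&\ep_c\le r_c<n_c\\
\rm III&(q^{r_a}t,\ q^{r_b}t,\ q^{-r_a-r_b}z_1^{-1})
&\bep_a\le r_a<\bar n_a,&\bep_b\le r_b<\bar n_b
\end{array}
\]
At a vertex exactly two factors in the denominator of \eqref{omega}
vanish. Let $\omega^\circ_n(x)$ be the value of \eqref{omega} with these
two factors deleted. Explicitly, if $x_j=q^{-r_j}$, then
$(q^{\ep_j}x_j)_{n_j-\ep_j}$ is replaced by
\begin{equation}\label{deleted}
(q^{\ep_j-r_j})_{r_j-\ep_j}\,(q)_{n_j-r_j-1}.
\end{equation}
If $\bar x_j=q^{-r_j}$, the same is done with the barred symbols.

For a vertex of type I or III, let $n^*$ be obtained from $n$ by changing
two entries as follows:
\begin{align*}
\text{type I:}&\quad n_b^*=n_c+r_b-r_c,\quad n_c^*=n_b+r_c-r_b,\\
\text{type III:}&\quad n_a^*=n_b+r_b-r_a,\quad n_b^*=n_a+r_a-r_b.
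\end{align*}
This exchanges $y_b$ with $y_c$, respectively $y_a$ with $y_b$. We call
the vertex \emph{good} if $(n^*,x)$ is not a vertex. The bounds on the
$r_j$ remain valid for $n^*$, so this means
\begin{equation}\label{good}
\begin{aligned}
\text{type I:}&\quad \max(3n_b^*+b,\ 3n_c^*+c)>3n_a+a,\\
\text{type III:}&\quad \min(3n_a^*+a,\ 3n_b^*+b)<3n_c+c.
\end{aligned}
\end{equation}
Every vertex of type II is good by definition. The involution
\eqref{iota} exchanges types I and III, commutes with $n\mapsto n^*$, and
preserves $P_n$ and $\omega_n^\circ$. So it is enough to treat types I and
II in the next two lemmas.

\begin{lemma}\label{pairs}
If $(n,x)$ is a vertex which is not good, then
\[
P_{n^*}(x)=P_n(x),\qquad \omega^\circ_{n^*}(x)=-\omega^\circ_n(x).
\]
\end{lemma}
\begin{proof}
Take a vertex of type I and put $s_j=n_j-r_j$ for $j=b,c$. Passing to
$n^*$ exchanges $s_b$ and $s_c$, and fixes $x$ and $n_a$. For $j=b,c$ we
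have
\begin{equation}\label{sj}
q^{\binom{n_j}2}x_j^{n_j}=q^{\binom{s_j}2-\binom{r_j+1}2},\qquad
(q^{\bep_j}\bar x_j)_{\bar n_j-\bep_j}
=\frac{(t)_{K+2-s_j}}{(t)_{r_j+\bep_j}}.
\end{equation}
Together with \eqref{deleted}, this shows that $P_n$ and the denominator
of $\omega_n^\circ$ are symmetric in $s_b,s_c$. The factor $\Delta(y)$
changes sign.
\end{proof}

\begin{lemma}\label{distinct}
At a good vertex we have $1\le n_j\le K+1$ for all $j$, and
$\omega_n^\circ(x)\ne0$. A good vertex is determined by the three
monomials in $v_n(x)$.
\end{lemma}
\begin{proof}
For type II the bounds follow from $\bar n_a\ge1$ and $n_c\ge1$. For type
I we have $n_c,n_b^*,n_c^*\ge1$, and $\max(n_b^*,n_c^*)\ge n_a$ by
\eqref{good}. Hence $2n_a+1\le M+2N+3$, and $n_a\le K+1$.

So all symbols in the denominator of \eqref{omega} have non-negative
length, and $\omega_n^\circ(x)$ can vanish only if two of the $y_j$
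coincide. This is impossible for type II. For type I it would give
$n^*=n$, and the vertex would not be good.

The three monomials determine $P_n(x)$ and $x$, and hence the type and the
index $a$. For type II they also determine $b$. In this case $P_n$ is a
power of $q$ times $t^{K+1-n_a}z_2^{N+1-n_b}$, which gives $n$. For type
I, the degree of $P_n$ in $z_1$ gives $n_a$, and hence $s_b+s_c$. By
\eqref{sj}, the degree in $q$ then gives $s_b^2+s_c^2$. So $n$ is
determined up to $n\mapsto n^*$, and $(n^*,x)$ is not a vertex.
\end{proof}

\begin{theorem}\label{main}
Let $M,N\ge0$ and $K=M+N\ge2$. For all $k\ge1$ and $0\le i\le l\le k$ we
have the identity of rational functions
\begin{equation}\label{main eq}
\chi^{(M,N)}_{i,l}=q^Kt\,(qt)_K\sum_{(n,x)\ \rm good}
\frac{P_n(x)^{k+1}\,\bar x_1^{\,i-l}\,(z_2/x_3)^i\,\Delta(y)}
{\prod'_{j}(q^{\ep_j}x_j)_{n_j-\ep_j}
(q^{\bep_j}\bar x_j)_{\bar n_j-\bep_j}},
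\end{equation}
where the prime means that the two vanishing factors are deleted.
Equivalently, $\chi^{(M,N)}=\sum_{\rm good}\omega^\circ_n(x)v_n(x)$.
Moreover, the following hold.
\begin{itemize}
\item[(i)] Any finite expansion \eqref{shape} valid for all $k,l,i$, even
with arbitrary coefficients $\omega_\pi\in\Q(q,z_1,z_2)$, turns into
\eqref{main eq} when the terms with equal $(P_\pi,Q_\pi,R_\pi)$ are
collected. It has at least as many terms as \eqref{main eq}.
\item[(ii)] The number of terms lies between $\kappa K^4$ and $3(K+1)^4$,
where $\kappa>0$ is an absolute constant.
\end{itemize}
\end{theorem}
\begin{proof}
Take parameters \eqref{domain}. We apply Lemma \ref{residue} to the
functions \eqref{gj}, listed in the order $g_a,g_b,g_c$. Its first
hypothesis follows from \eqref{gap} and \eqref{order}, since $K\ge2$. The
second holds because $|\zeta_1\zeta_2\zeta_3|$ is an integer power of
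$|t|$, while $|t|<|Z|<|t|^2$. The selected poles are the same for all six
$\sigma$, and the cases $p=1,2,3$ give the vertices of types I, II, III.
Thus Theorem \ref{integral} becomes
\[
\chi^{(M,N)}=\sum_{\text{all vertices}}\omega_n^\circ(x)\,v_n(x).
\]
By density this is an identity of rational functions. On the vertices
which are not good, $(n,x)\mapsto(n^*,x)$ is an involution. By Lemma
\ref{pairs} it reverses the sign of the summand, so these vertices
contribute zero. This proves \eqref{main eq}.

Distinct triples of monomials define distinct characters
$\lambda\mapsto P^{\lambda_0}Q^{\lambda_1}R^{\lambda_2}$ of the semigroup
$\Z_{\ge0}^3\setminus\{0\}$ of all $\lambda=(k-l,l-i,i)$. By Dedekind's
lemma these characters are linearly independent over $\Q(q,z_1,z_2)$. Now
(i) follows from Lemma \ref{distinct}.

The upper bound in (ii) follows from $1\le n_j\le K+1$. It suffices to
prove the lower bound for large $K$. The mean of $n_1,n_2,n_3$ lies
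between $K/3+1$ and $2K/3+1$. So the number of $n$ with all entries in
$[K/4,3K/4]$ is at least a positive constant times $K^2$. Each such $n$
carries at least $(K/4-1)^2$ vertices of type II.
\end{proof}

For example, for $(M,N)=(0,2)$ there are two good vertices. Both have
$n=(3,2,2)$, and $x$ is $(qz_1z_2^2,q^{-1},1)$ or $(t,q^{-1},qz_2)$. They
give
\[
\chi^{(0,2)}=\frac{[1,qz_2,z_2]}{1-qz_2}
+\frac{[qz_2,qz_2,z_2]}{1-(qz_2)^{-1}}.
\]

We return to $\wsl$. By \cite[Sections 3.4 and 5]{FKLMM2},
\begin{equation}\label{special}
\ch L^{(0,N)}_{k,l}(q,z)=z^l\sum_{i=0}^l\chi^{(0,N)}_{i,l}(q,z^2,z^{-2}).
\end{equation}

\begin{corollary}\label{sl2}
Let $K=M+N\ge2$. Put $\ell=l$ if $M$ is even, and $\ell=k-l$ if $M$ is
odd. Then
\[
\ch L^{(M,N)}_{k,l}=q^{(kM^2+2M\ell+\ell-l)/4}\,z^{kM+\ell}
\sum\omega_n^\circ(x)\,P^{k-\ell}
\Bigl(\frac{Q^{\ell}}{1-x_2}+\frac{R^{\ell}}{1-x_2^{-1}}\Bigr).
\]
Here the sum is over the good vertices for the pair $(0,K)$, we write
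$v_n(x)=[P,Q,R]$, and we set $z_1=z_2^{-1}=q^Mz^2$. Every term is defined
under this substitution.
\end{corollary}
\begin{proof}
The spectral flow is a linear bijection $\theta:L_{k,k-l}\to L_{k,l}$ with
$\theta e_r=e_{r+1}\theta$ and $\theta f_r=f_{r-1}\theta$. It sends the
highest weight vector to $e_1^{k-l}$ applied to the highest weight vector.
Hence
\[
\ch L^{(M+1,N)}_{k,l}(q,z)
=q^{(k-l)/2}z^k\ch L^{(M,N+1)}_{k,k-l}(q,q^{1/2}z).
\]
Apply this $M$ times, use \eqref{special} and \eqref{main eq}, and sum the
geometric progression in $i$, whose ratio is $R/Q=x_2$.

Each factor in the denominator of $\omega_n^\circ(x)$, as well as $1-x_2$,
has the form $1-q^rw$, where $w$ is one of
$1,t,z_1^{\pm1},z_2^{\pm1},z_1z_2^2,z_1^2z_2$. If $w=1$ then $r\ne0$. If
$w=t$ then $r\ge1$, because $\ep_j+\bep_j\ge1$ and $\bep_2=1$. So no
factor vanishes under the substitution.
\end{proof}

\section{The explicit formula for $N=\infty$}
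We now work in $\Q(z_1,z_2)((q))$, and denote the order in $q$ by $\val$.
For a good vertex define $d_1,d_2\ge0$ by $n_a=K+1-d_1$, $n_c=d_2+1$. Then
\[
\delta:=n_a-n_b=M-2d_1+d_2,\qquad \delta':=n_b-n_c=N+d_1-2d_2
\]
are non-negative, $\delta+\delta'\le K$, and
\begin{equation}\label{Pd}
P_n(x)=z_1^{d_1}z_2^{d_2}\,q^{d_1^2-d_1d_2+d_2^2}\,
(q^{d_1}\bar x_a)^{\delta}\,(q^{d_2}x_c)^{\delta'}.
\end{equation}

\begin{corollary}\label{limit}
For every $M\ge0$ we have
\begin{multline*}
\lim_{N\to\infty}\chi^{(M,N)}=
\sum\frac{\sgn(a,b,c)\,q^{d_1}\bar x_aP\,(qt)_\infty\,(1-q^\delta x_a/x_b)}
{\prod'_j(q^{\ep_j}x_j)_{n_j-\ep_j}(q^{\bep_j}\bar x_j)_{\bar n_j-\bep_j}}\\
\times[P,\ P/\bar x_1,\ z_2P/x_3].
\end{multline*}
Here $\delta=M-2d_1+d_2$,
$P=z_1^{d_1}z_2^{d_2}q^{d_1^2-d_1d_2+d_2^2}(q^{d_1}\bar x_a)^\delta$, and
\[
(n_a,n_b,n_c)=(\infty,\infty,d_2+1),\qquad
(\bar n_a,\bar n_b,\bar n_c)=(d_1+1,d_1+\delta+1,\infty).
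\]
The sum is over permutations $(a,b,c)$ of $(1,2,3)$, integers $d_1\ge0$
and $d_2\ge\ep_c$ with $3\delta+a>b$, and the following points
$(x_a,x_b,x_c)$:
\begin{align*}
{\rm I}:&\quad (q^{r+d_2}z_1z_2^2,\ q^{-r},\ q^{-d_2}),
&&r\ge\ep_b,\quad 3(2d_1-M-r)+c>a,\\
{\rm II}:&\quad (q^{r}t,\ q^{d_2-r}z_2,\ q^{-d_2}),
&&\bep_a\le r\le d_1.
\end{align*}
\end{corollary}
\begin{proof}
First we show that $\val P_n(x)\ge0$ at every good vertex. Fix $M,N$ and
index the components of $\chi^{(M,N)}$ by $\lambda=(k-l,l-i,i)$. By the
linear independence in the proof of Theorem \ref{main}, we can solve
\eqref{main eq} for a single term. That is, there are finitely many
$\lambda$ and constants $\beta_\lambda\in\Q(q,z_1,z_2)$ such that
\[
\omega_n^\circ(x)P_n(x)^s=\sum_\lambda\beta_\lambda\,
\chi^{(M,N)}_{\lambda+(s,0,0)}\qquad\text{for all } s\ge0.
\]
The characters are polynomials, so the order of the RHS is bounded below.
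Since $\omega_n^\circ(x)\ne0$, the claim follows.

Now fix $M,k,i,l$. Let $r',r''$ be the two integers $r_j$ of a good
vertex. Then $|\val x_j|\le r'+r''$ for all $j$, and
$\val q^K\Delta(y)\ge-2(r'+r'')$. By \eqref{deleted} and Lemma
\ref{distinct}, the order of the corresponding term of \eqref{main eq} is
at least
\begin{equation}\label{estimate}
(k+1)\val P_n+\binom{r'}2+\binom{r''}2-(k+2)(r'+r'').
\end{equation}
Also, \eqref{Pd} gives
\begin{align*}
\val P_n&\ge\tfrac12\bigl((M+\delta)d_1+(N+\delta')d_2\bigr)-(r'+r'')K\\
&\ge\tfrac12Nd_2-(r'+r'')K.
\end{align*}
Consider the terms of order less than a given number. By \eqref{estimate},
their $r',r''$ and $\val P_n$ are bounded uniformly in $N$. Then so is
$d_2$, and so is $d_1\le(M+d_2)/2$. Thus their labels $(a,b,c,d_1,d_2,x)$
lie in a finite set independent of $N$, and we may take the limit for each
label separately.

Fix a label and let $N$ be large. Condition \eqref{order} reduces to
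$3\delta+a>b$. For type III, condition \eqref{good} fails, since
$n_a^*,n_b^*\to\infty$ while $n_c$ is fixed. For types I and II with
$r_c<d_2$, we have $\val P_n\to\infty$ by \eqref{Pd}, and the term tends
to zero. There remains the case $r_c=d_2$, in which $P_n=P$. For type I,
$n_b^*$ stays bounded, and \eqref{good} reduces to $3(2d_1-M-r_b)+c>a$.
Finally,
\[
q^Kt\,\Delta(y)=\sgn(a,b,c)\,q^{d_1}\bar x_a
\Bigl(1-\frac{y_a}{y_b}\Bigr)\Bigl(1-\frac{y_b}{y_c}\Bigr)
\Bigl(1-\frac{y_a}{y_c}\Bigr),
\]
and the last two factors tend to $1$.
\end{proof}

For $M=0$ the limit is the character $\chi$ of \cite{JMM}, by Lemma 2.2 of
that paper. We have compared two of its 18 families with Corollary
\ref{limit}; nothing above depends on this comparison. In the notation of
\cite[Section 7]{JMM}, put $d_1=n+s$ and $d_2=2n+m+2s$. Type I with
$(a,b,c)=(1,3,2)$ and $r=2n$ gives the formula for
$D^{3n}A^{m-1}BL^sv_\infty$. Type II with $(a,b,c)=(1,2,3)$ and $r=n$
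gives the formula for $D^{3n}E^{2m}L^sv_\infty$, except that we find
$(1-q^{-2s}z_1)(q^{1-s}z_1)_{s-1}$ in place of the factor
$(q^{-2s}z_1)_s$ printed in the arXiv version. The two factors agree for
$s\le1$, and we take the difference to be a misprint there.

\begin{thebibliography}{FKLMM3}

\bibitem[BZ]{BZ} F. Benini and A. Zaffaroni,
\emph{A topologically twisted index for three-dimensional supersymmetric
theories}, arXiv:1504.03698.

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and
E. Mukhin, \emph{Principal $\widehat{\mathfrak{sl}}_3$ subspaces and
quantum Toda Hamiltonian}, arXiv:0707.1635.

\bibitem[FJKLM]{FJKLM} B. Feigin, M. Jimbo, R. Kedem, S. Loktev and
T. Miwa, \emph{Spaces of coinvariants and fusion product II. $\wsl$
character formulas in terms of Kostka polynomials}, arXiv:math/0208156.

\bibitem[FJLM]{FJLM} B. Feigin, M. Jimbo, S. Loktev and T. Miwa,
\emph{Two character formulas for $\wsl$ spaces of coinvariants},
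arXiv:math/0211354.

\bibitem[FJLMM]{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa and
E. Mukhin, \emph{Bosonic formulas for $(k,l)$-admissible partitions},
arXiv:math/0107054.

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo and T. Miwa,
\emph{Gelfand--Zetlin basis, Whittaker vectors and a bosonic formula for
the $\mathfrak{sl}_{n+1}$ principal subspace},
Publ. RIMS \textbf{47} (2011), 535--551.

\bibitem[FKLMM2]{FKLMM2} B. Feigin, R. Kedem, S. Loktev, T. Miwa and
E. Mukhin, \emph{Combinatorics of the $\wsl$ spaces of coinvariants II},
arXiv:math/0009198.

\bibitem[FKLMM3]{FKLMM3} B. Feigin, R. Kedem, S. Loktev, T. Miwa and
E. Mukhin, \emph{Combinatorics of the $\wsl$ spaces of coinvariants III},
arXiv:math/0012190; Compositio Math. \textbf{134} (2002), 193--241.

\bibitem[FL]{FL} B. Feigin and S. Loktev,
\emph{On finitization of the Gordon identities}, arXiv:math/0006221.

\bibitem[JK]{JK} L. Jeffrey and F. Kirwan,
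\emph{Localization for nonabelian group actions},
Topology \textbf{34} (1995), 291--327.

\bibitem[JMM]{JMM} M. Jimbo, T. Miwa and E. Mukhin,
\emph{Bosonic formulas for $\wsl$ coinvariants}, arXiv:math/0107053.

\bibitem[TW]{TW} C. Teleman and C. Woodward,
\emph{The index formula for the moduli of $G$-bundles on a curve},
Ann. of Math. \textbf{170} (2009), 495--527.

\end{thebibliography}

\end{document}
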